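\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\define}[1]{\textit{#1}}
\newcommand{\loli}{\mathbin{\multimap}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\qbit}{{\it qbit}}
\newcommand{\bit}{{\it bit}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newenvironment{proofof}[1]{\paragraph{{\it Proof of #1.}}}{\par}

\begin{document}

\title{Definable higher-order superoperators in the quantum lambda
  calculus with recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Definable higher-order superoperators}
\institute{}
\maketitle

\begin{abstract}
  This paper determines which supermaps can be programmed in the
  quantum lambda calculus with recursion. A program may call its
  arguments without any bound, and need only terminate almost surely.
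  On arguments that carry a fixed amount of noise, every supermap can
  be programmed exactly. The main result is that a supermap can be
  programmed on all arguments, including those acting on a few
  additional qubits, if and only if it is causally separable. In that
  case neither recursion nor duplication is needed. We also show that
  the quantum switch of two-qubit channels is undefinable even without
  additional qubits, and that no effective description of the
  definable maps extends to all types.
\end{abstract}

\section{Introduction}

This paper is about the expressive power of classical control in
higher-order quantum computation. At first order the matter is
settled: Selinger showed that the programs of his flow-chart language
denote exactly the superoperators~\cite{selinger}. Selinger and
Valiron carried classical control over to a typed lambda
calculus~\cite{sv}. They asked for an extension by recursion, and for
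the right higher-order counterpart of a superoperator. Recursion has
since been added~\cite{psv}, and fully abstract models are
known~\cite{cdv,ta}. These models tell us when two programs are
equivalent, but not which higher-order maps are programs.

For a function that takes several channels and returns a channel, the
natural counterpart of a superoperator is a \define{supermap}, also
called a process matrix~\cite{cdp,ocb}. Some supermaps use their
arguments in no definite order. The best known is the \define{quantum
  switch} of Chiribella, D'Ariano, Perinotti and Valiron~\cite{cdpv}.
Wechs et al.\ characterized the supermaps obtained by calling each
argument once, in an order decided by measurements~\cite{wdab}. These
were recently shown to be exactly the causally separable
ones~\cite{wab,wp}.

However, a function of type $!(A\loli B)$ may be called many times.
Bavaresco et al.\ asked whether additional calls allow a circuit to
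simulate a supermap with indefinite order. They proved an exponential
lower bound for the switch when one argument is called only
once~\cite{bavaresco}. Cheng~\cite{cheng} and Li~\cite{li} then showed
that no circuit with finitely many calls simulates the switch exactly,
and Goldin proved an exponential lower bound for approximate
simulation~\cite{goldin}.

Recursion changes the problem. A recursive program can keep examining
its arguments until it decides to stop, and its output need not be a
polynomial in them. Loops of this kind often turn approximate or
probabilistic procedures into exact ones, as in Bernoulli
factories~\cite{ko} and in success-or-draw transformations of
unitaries~\cite{dong}. Indeed, we show that with recursion {\em every}
supermap can be computed exactly on arguments that carry a fixed
amount of noise, however small (Theorem~\ref{thm-noisy}).

Our main result says what can be computed on all arguments
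(Theorem~\ref{thm-main}). As in the definition of complete positivity,
we let a supermap act on part of each argument, the other part being a
\define{side wire}. For $n$ arguments, side wires of $2\log_2 n+O(1)$
qubits are enough. We prove that a supermap with these side wires is
definable, using recursion and unlimited calls, if and only if it is
causally separable. Nothing is assumed about the running time, whose
expectation may be infinite. Thus no process with indefinite causal
order has an exact, almost surely terminating simulation.

The proof converts an arbitrary program into one that calls each
argument once. An algebraic argument splits the state of the program
according to which calls received the side wires. The new program
makes these calls and simulates all the others. The difficulty is that
it may diverge even though the original does not, because the original
can rely on destructive interference to avoid an infinite loop. We
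force termination by answering the simulated calls with rare events at
$n$ widely separated scales.

Two further results complete the picture. The switch is undefinable
with recursion even without side wires, as soon as it acts on two
qubits (Theorem~\ref{thm-switch}). And once a program may return two
functions, there is no effective description of the definable maps
(Proposition~\ref{prop-undec}); this is a direct consequence of
$\mathrm{MIP}^*=\mathrm{RE}$~\cite{mip}.

\section{Supermap basics}

All Hilbert spaces are finite-dimensional, and $[n]=\{1,\ldots,n\}$.
For an operator $K$ with domain $P$ we put
$\|K\|^2=\tr(K^\dagger K)/\dim P$.

A completely positive (CP) map has the form $\rho\mapsto\sum_a K_a\rho
K_a^\dagger$. The linear span of the Kraus operators $K_a$ depends
only on the map, even if we allow countably many of them, and we call
it the \define{Kraus span}. A \define{channel} is a CP map with
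$\sum_aK_a^\dagger K_a=1$. We write $\Phi\leq\Psi$ if $\Psi-\Phi$ is
CP.

The \define{depolarizing channel} $\Delta$ from $I$ to $O$ has the
Kraus operators $\ket{o}\bra{i}/\sqrt{\dim O}$. We denote them by
$B_\beta$. They form a basis of $\Hom(I,O)$, so every CP map from $I$
to $O$ lies below a multiple of $\Delta$.

Fix $n\geq1$ and spaces $I_k,O_k$ for $k\in[n]$, together with an
input space $P$ and an output space $F$. Consider finitely many
multilinear maps
\[
w_a:\Hom(I_1,O_1)\times\cdots\times\Hom(I_n,O_n)\to\Hom(P,F).
\]
They define a multilinear operation $W$ on CP maps: the Kraus
operators of $W(\Phi_1,\ldots,\Phi_n)$ are the $w_a(B_1,\ldots,B_n)$,
where $B_k$ ranges over those of $\Phi_k$. For any space $T$, the maps
\[
w_a^T(X_1\otimes B_1,\ldots,X_n\otimes B_n)
=X_1\otimes\cdots\otimes X_n\otimes w_a(B_1,\ldots,B_n)
\]
define in the same way an operation $W^T$, whose $k$th argument goes
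from $T\otimes I_k$ to $T\otimes O_k$. We call $T$ the \define{side
  wire}.

\begin{definition}\rm
  The operation $W$ is a \define{supermap} if, for every $T$, the
  operation $W^T$ sends tuples of channels to channels.
\end{definition}

For example, the quantum switch in dimension $d$ has
$I_k=O_k=\mathbb{C}^d$ and $P=F=\mathbb{C}^2\otimes\mathbb{C}^d$. It
is given by the single bilinear map
\[
s(A,B)=\ket0\bra0\otimes BA+\ket1\bra1\otimes AB .
\]

\section{The quantum lambda calculus with recursion}

\subsection{Terms}

We use the call-by-value calculus of~\cite{sv}, extended with
recursive function definitions and lists as in~\cite{psv}. Every
unitary gate is available as a constant. Whenever terms are involved,
the spaces $I_k,O_k,P,F,T$ are registers of qubits, and we use the
same letters for the corresponding types $\qbit^m$. We are interested
in closed terms
\begin{equation}\label{eq-type}
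  M:\ {!(I_1\loli O_1)}\loli\cdots\loli{!(I_n\loli O_n)}\loli P\loli F .
\end{equation}
Every channel from $I_k$ to $O_k$ is implemented by a closed value of
type $!(I_k\loli O_k)$. Such a value holds no qubits, so each call is
an independent use of the channel.

\begin{definition}\rm
  The term $M$ \define{computes} $W$ on a tuple of channels
  $\Lambda=(\Lambda_1,\ldots,\Lambda_n)$ if, when applied to these
  channels, it implements the channel $W(\Lambda)$. It
  \define{defines} $W$ if it computes $W$ on every tuple of channels.
\end{definition}

Since $W(\Lambda)$ preserves the trace, computing it includes
terminating with probability $1$.

\subsection{Protocols}

Our negative results hold in a model that forgets the syntax and does
not even require the control to be computable.

\begin{definition}\rm
  A \define{protocol} $\Pi$ is a finitely branching, possibly infinite
  rooted tree. Each node $h$ has a memory space $M_h$, which at the
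  root is the input space. There are three kinds of nodes.
  \begin{itemize}
  \item A \define{local node} $h$ has an operator $E_g:M_h\to M_g$ for
    each child $g$, with $\sum_gE_g^\dagger E_g=1$.
  \item A \define{call} $h$ to argument $k$ has one child $g$, with
    $M_h=I_k\otimes R$ and $M_g=O_k\otimes R$ for some space $R$.
  \item At a \define{leaf} $h$, the memory $M_h$ is the output space.
  \end{itemize}
\end{definition}

Let $A=(A_t)$ assign to each call $t$ strictly above $h$ an operator
of the appropriate type. The \define{amplitude} $K_h(A)$ is the
product of the operators $E_g$ and $A_t\otimes1$ along the path from
the root to $h$. It is linear in each $A_t$. The \define{output}
$\Pi(\Lambda)$ is the CP map with Kraus operators $K_h(A)$, where $h$
ranges over the leaves and each $A_t$ over the Kraus operators of the
argument called at $t$. The output is a channel if and only if the
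probability of reaching depth $N$ tends to $0$ as $N\to\infty$. We say
that $\Pi$ \define{defines} $W$ if $\Pi(\Lambda)=W(\Lambda)$ for all
tuples of channels.

\begin{lemma}\label{lem-term}
  Every term of type~(\ref{eq-type}) has the same output as some
  protocol. If the term is in the original calculus of~\cite{sv}, the
  protocol is finite.
\end{lemma}

\begin{proof}
  Treat the arguments as new constants, like the gates, and unfold the
  reduction tree of the applied term. The next redex depends only on
  the current term, not on the quantum state. A classical step, a
  gate, or an allocation is a local node with one child, and a
  measurement is a local node with two. By type safety, an argument is
  always applied to a tuple of distinct qubits; this is a call. When a
  value is reached, we measure and remove the qubits that do not occur
  in it. Terms of the original calculus are simply typed once the
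  exponentials are erased, so all their branches are finite, and
  K\"onig's lemma applies.\qed
\end{proof}

The next lemma lets us transfer information from the output of a
protocol to its internal nodes.

\begin{lemma}[Continuation]\label{lem-cont}
  Suppose that $\Lambda$ is a tuple of channels and $\Pi(\Lambda)$ is
  a channel. Let $C_\alpha$ be the Kraus operators of the output, on
  $\Lambda$, of the subtree rooted at $h$. If all entries of $A$ and
  $A'$ lie in the Kraus spans of the corresponding arguments, then
  each $C_\alpha K_h(A)$ lies in the Kraus span of $\Pi(\Lambda)$, and
  \[
  K_h(A')^\dagger K_h(A)=\sum_\alpha (C_\alpha K_h(A'))^\dagger\,C_\alpha K_h(A).
  \]
\end{lemma}

\begin{proof}
  First let the entries of $A$ be Kraus operators. Then $C_\alpha
  K_h(A)$ is a Kraus operator of $\Pi(\Lambda)$. The operator
  $Z=1-\sum_\alpha C_\alpha^\dagger C_\alpha$ is positive, and
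  $K_h(A)^\dagger ZK_h(A)$ is a positive contribution to the
  probability of divergence. Hence $ZK_h(A)=0$. Both facts extend to
  the Kraus spans by multilinearity.\qed
\end{proof}

\subsection{Classically controlled supermaps}

Suppose that a finite protocol calls each argument exactly once on
every branch. Then the amplitudes of its leaves are the multilinear
maps of a supermap. We call such a supermap \define{classically
  controlled}. These are the circuits with classical control of causal
order of~\cite{wdab}, written in Kraus form.

\begin{proposition}[{\cite[Prop.~5]{wdab}}]\label{prop-cc}
  A supermap is classically controlled if and only if its Choi matrix
  is a sum $\sum_\sigma W_{\sigma F}$ over the orderings $\sigma$ of
  $[n]$, where the $W_{\sigma F}$ are positive and there are positive
  matrices $W_\sigma$, indexed by the non-empty lists of distinct
  arguments, such that
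  \[
  \begin{array}{c}
  \sum_k\tr_{I_k}W_{k}=1_P,\qquad
  \sum_{k\notin\sigma}\tr_{I_k}W_{\sigma k}=W_\sigma\otimes1_{O_\sigma}
  \quad(|\sigma|<n),\\[1ex]
  \tr_FW_{\sigma F}=W_\sigma\otimes1_{O_\sigma}\quad(|\sigma|=n).
  \end{array}
  \]
  Here $O_\sigma$ is the output space of the last argument in
  $\sigma$.\qed
\end{proposition}

The equations bound the traces of all these matrices, so the
classically controlled supermaps form a compact set. By~\cite{wab,wp}
they coincide with the causally separable supermaps. Our proofs do not
use this last fact.

\subsection{Example: noisy arguments}

The following example shows how much recursion can do. It adapts the
Bernoulli factory of Keane and O'Brien~\cite{ko}.

\begin{theorem}\label{thm-noisy}
  For every supermap $W$ and every $\eta\in(0,1)$, some term computes
  $W$ on all tuples of channels of the form
  $\Lambda_k=(1-\eta)\Phi_k+\eta\Delta$, where the $\Phi_k$ are
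  channels.
\end{theorem}

\begin{proof}
  Consider one argument $\Lambda$. Its possible values form a compact
  subset of the relative interior of the set of channels. Enclose them
  in a polytope $C_0$ that lies in the interior of a polytope $C$ of
  channels, both with rational vertices. Let $\Psi_1,\ldots,\Psi_m$ be
  the vertices of $C$ and $\bar\Psi$ their average. For a small
  rational $\theta>0$, the point $(\Lambda-\theta\bar\Psi)/(1-\theta)$
  is in $C$ for all $\Lambda\in C_0$. Take its barycentric coordinates
  in a triangulation of $C$, multiply them by $1-\theta$, and add
  $\theta/m$. This gives a strictly positive probability vector
  $f(\Lambda)$, computable and continuous on $C_0$, with
  $\sum_if_i(\Lambda)\Psi_i=\Lambda$.

  We can sample from $f(\Lambda)$ exactly. Tomography with $N$ calls,
  followed by projection onto $C_0$, gives an estimate $\hat\Lambda_N$
  with mean square error $O(1/N)$, uniformly on $C_0$. Put $f^0=f$.
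  Given $f^j$, compute from a modulus of continuity and a positive
  lower bound a number $N_j$ such that, coordinatewise on $C_0$,
  \[
  g^j(\Lambda):=\mathbb{E}\,f^j(\hat\Lambda_{N_j})\leq\tfrac32f^j(\Lambda).
  \]
  Then $f^{j+1}=2f^j-g^j$ is again a computable, continuous, strictly
  positive probability vector, and $f=\sum_{j\geq0}2^{-j-1}g^j$. So we
  choose $j$ with probability $2^{-j-1}$, make $N_j$ calls, and sample
  from $f^j(\hat\Lambda_{N_j})$ using fair coins.

  The term does this independently for each argument, obtaining
  vertices $\Psi_{i_1},\ldots,\Psi_{i_n}$. It then applies
  $W(\Psi_{i_1},\ldots,\Psi_{i_n})$, which is one of finitely many
  fixed channels. By multilinearity its output is
  $W(\Lambda_1,\ldots,\Lambda_n)$.\qed
\end{proof}

The theorem applies equally to $W^T$. It has no analogue for finite
protocols. Their output is a polynomial in $\Lambda$, so if they are
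correct on noisy arguments they are correct on all arguments.

\section{The definable supermaps}

We can now state the main result.

\begin{theorem}[Definability]\label{thm-main}
  Let $W$ be a supermap with $n$ arguments, and let $\dim T\geq
  2(n+3)^2+2$. The following are equivalent.
  \begin{enumerate}
  \item $W^T$ is defined by a term, possibly recursive, with
    duplicable arguments.
  \item $W^T$ is defined by a protocol.
  \item $W$ is classically controlled.
  \item For every side wire $T'$, $W^{T'}$ is defined by a term
    without recursion whose arguments have non-duplicable types.
  \end{enumerate}
\end{theorem}

\begin{corollary}
  For supermaps with algebraic Choi matrices, these conditions are
  decidable.
\end{corollary}

\begin{proof}
  By Proposition~\ref{prop-cc} and Tarski's decision procedure.\qed
\end{proof}

For two arguments, side wires of six qubits suffice. The side wires
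cannot be omitted altogether. A supermap with trivial $P$ and $F$ is
constant on channels, and yet it need not be causally
separable~\cite{ocb}.

The substance of the theorem is that (2) implies (3). For this section
and the next, fix a protocol $\Pi$ that defines $W^T$, and put
$r=n+3$ and $D=\dim T$.

\subsection{Polynomial expansions}

We identify vectors in $\mathbb{C}^D$ with diagonal operators on $T$,
so that they are multiplied coordinatewise. Let
$L=\{0,\ldots,n,\ast,\circ\}$ be a set of $r$ \define{labels}. For
$k\in[n]$ and $\ell\in L$, let $x_{k,\ell}$ and $y_{k,\ell}$ be
independent variables ranging over $\mathbb{C}^D$.

\begin{definition}\rm
  A \define{word} $\pi$ for a node $h$ assigns a pair $(\ell_t,B_t)$
  to each call $t$ strictly above $h$. Here $\ell_t\in L$, and
  $B_t\in\Hom(I_k,O_k)$ if $t$ is a call to $k$. We write $K_h(\pi;x)$
  for the amplitude with $x_{k,\ell_t}\otimes B_t$ at $t$. For two
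  words we define the operator-valued polynomial
  \[
  G_h^{\pi',\pi}(y,x)=K_h(\pi';\bar y)^\dagger K_h(\pi;x).
  \]
  An \define{index} is a partial function $j$ from $[n]$ to $L$. For
  indices $j',j$ with the same domain $S$, let $e_{j',j}$ be the
  operator on $T^{\otimes n}$ whose $k$th tensor factor is
  $y_{k,j'(k)}\,x_{k,j(k)}$ if $k\in S$, and $1$ otherwise.
\end{definition}

We often use the following elementary fact: given $m$ linearly
independent functions on a set, there are $m$ points at which their
matrix of values is invertible. Hence $m\leq D$ distinct monomials in
vector variables are linearly independent for generic values of the
variables, even when restricted to any $m$ given coordinates. In
particular the $e_{j',j}$ are generically independent, and we may
compare their coefficients.

\begin{lemma}[Expansion]\label{lem-exp}
  For every node $h$ and all words $\pi',\pi$, there are unique
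  polynomials $c^{\pi',\pi}_{j',j}(y,x)$, with values in $\Hom(P,P)$,
  such that
  \begin{equation}\label{eq-exp}
    G_h^{\pi',\pi}=\sum_{S\subseteq[n]}\ \sum_{j',j\in L^S}
    e_{j',j}\otimes c^{\pi',\pi}_{j',j}.
  \end{equation}
  For every $x$ and $S$, the block matrix with entries
  $c^{\pi',\pi}_{j',j}(\bar x,x)$, whose rows and columns are indexed
  by finitely many pairs $(\pi,j)$ with $j\in L^S$, is positive. If
  $h$ is a leaf, there are also polynomials $w^\pi_j$ such that
  \begin{equation}\label{eq-leaf}
    K_h(\pi;x)=\sum_{j\in L^{[n]}}x_{1,j(1)}\otimes\cdots\otimes
    x_{n,j(n)}\otimes w_j^\pi(x).
  \end{equation}
\end{lemma}

\begin{proof}
  {\it Generic points.} Choose $x$, and diagonal unitaries $u_k,u'_k$,
  such that for each $k$ the vectors
  \begin{equation}\label{eq-indep}
    1,\quad \bar x_{k,\ell'}x_{k,\ell},\quad \bar u_kx_{k,\ell},\quad
    \bar x_{k,\ell}u_k,\quad \bar u'_kx_{k,\ell},\quad \bar x_{k,\ell}u'_k
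    \qquad(\ell,\ell'\in L)
  \end{equation}
  are independent. This is possible because $r^2+4r+1\leq D$. With
  $u,u'$ fixed, it holds for a dense open set of $x$.

  For small $\eps>0$ put
  \[
  z_{k,\infty}=u_k\Bigl(1-\eps\sum_\ell|x_{k,\ell}|^2\Bigr)^{1/2},
  \qquad z_{k,\ell}=x_{k,\ell}.
  \]
  Let $\Lambda_k$ be the channel with Kraus operators
  $z_{k,\infty}\otimes B_\beta$ and $\sqrt\eps\,z_{k,\ell}\otimes
  B_\beta$. For $i:[n]\to L\cup\{\infty\}$ write
  $z_i=\bigotimes_kz_{k,i(k)}$. Every operator in the Kraus span of
  $W^T(\Lambda)$ has the form $\sum_iz_i\otimes l_i$ with
  $l_i\in\Hom(P,F)$. So, for any finite family of words,
  Lemma~\ref{lem-cont} gives a positive block matrix $\gamma$ with
  \begin{equation}\label{eq-gamma}
    G_h^{\pi',\pi}(\bar x,x)=\sum_{i',i}z_{i'}^\dagger z_i\otimes
    \gamma^{\pi',\pi}_{i',i}.
  \end{equation}
  The left side does not depend on $\eps$. As $\eps\to0$, the $z_i$
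  converge to an independent family, so taking traces with $\pi'=\pi$
  shows that $\gamma$ stays bounded. Passing to a limit point, we
  obtain~(\ref{eq-gamma}) with $z_{k,\infty}=u_k$.

  The same holds with $u'$ in place of $u$. Compare the two
  expressions, using the independence of~(\ref{eq-indep}). An entry of
  $\gamma$ must vanish if, for some $k$, exactly one of $i'(k)$ and
  $i(k)$ is $\infty$. Since $\bar u_ku_k=1$, what remains is an
  expansion~(\ref{eq-exp}) at the point $(\bar x,x)$. For each $S$,
  its coefficients form a principal submatrix of $\gamma$, which is
  positive.

  {\it Polynomiality.} Choose disjoint sets $Z_1,Z_2$ of $r^2+1$
  coordinates of $\mathbb{C}^D$. Restrict each tensor factor to the
  coordinates in $Z_1$, and solve for the coefficients by Cramer's
  rule. This gives rational functions of $(y,x)$ whose denominators
  involve only the coordinates in $Z_1$ of the variables. They
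  satisfy~(\ref{eq-exp}) at generic points $(\bar x,x)$. They
  therefore satisfy it identically, because a polynomial that vanishes
  whenever $y=\bar x$ is zero. The same is true for $Z_2$, and by
  uniqueness the two solutions agree. The reduced denominator of each
  matrix entry thus divides two non-zero polynomials in disjoint sets
  of variables, so it is constant. Positivity for all $x$ follows by
  continuity.

  {\it Leaves.} If all $x_{k,\ell}$ are unitary, use the channels with
  Kraus operators $x_{k,\ell}\otimes B_\beta/\sqrt r$. By
  Lemma~\ref{lem-cont}, $K_h(\pi;x)$ has the form~(\ref{eq-leaf}) at
  these points. A polynomial in $x$ that vanishes at all these points
  is zero, so the argument with $Z_1$ and $Z_2$ applies again.\qed
\end{proof}

The coefficients obey three rules. We state them for $(\pi,j,x)$.
Taking adjoints gives the same rules for $(\pi',j',y)$.

\begin{lemma}\label{lem-rules}
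  Fix an argument $k$ and distinct labels $\ell,\ell'$.
  \begin{enumerate}
  \item Suppose that $m$ calls to $k$ have label $\ell$ in $\pi$. Then
    $c^{\pi',\pi}_{j',j}$ is homogeneous in $x_{k,\ell}$, of degree
    $m-1$ if $j(k)=\ell$ and of degree $m$ otherwise. In particular it
    is zero if $j(k)=\ell$ and $m=0$.
  \item Let $\tilde\pi$ arise from $\pi$ by changing $\ell$ to $\ell'$
    at all calls to $k$. If $j(k)$ is undefined or different from
    $\ell$ and $\ell'$, then $c^{\pi',\tilde\pi}_{j',j}$ arises from
    $c^{\pi',\pi}_{j',j}$ by substituting $x_{k,\ell'}$ for
    $x_{k,\ell}$.
  \item Suppose that no call to $k$ has label $\ell'$ in $\pi$, and
    that $j(k)=\ell$. Then
    \[
    c^{\pi',\pi}_{j',j}=\sum_t
    c^{\pi',\,\pi[t\mapsto\ell']}_{j',\,j[k\mapsto\ell']},
    \]
    where $t$ ranges over the calls to $k$ that have label $\ell$ in
    $\pi$.
  \end{enumerate}
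\end{lemma}

\begin{proof}
  For (1), rescale $x_{k,\ell}$ in~(\ref{eq-exp}) and compare
  coefficients. For (2), make the substitution in~(\ref{eq-exp}). It
  merges only terms with $j(k)\in\{\ell,\ell'\}$.

  For (3), let $\partial$ be the derivative with respect to
  $x_{k,\ell}$ in the direction $x_{k,\ell'}$. By multilinearity,
  $\partial G_h^{\pi',\pi}=\sum_tG_h^{\pi',\pi[t\mapsto\ell']}$.
  Applying $\partial$ to the right side of~(\ref{eq-exp}), we find
  that the coefficient of $e_{j',j[k\mapsto\ell']}$ is
  $c^{\pi',\pi}_{j',j}+\partial c^{\pi',\pi}_{j',j[k\mapsto\ell']}$.
  The second summand is zero by (1).\qed
\end{proof}

\subsection{Marked amplitudes}

We now evaluate the polynomials at one point $X$. Let $X_\ell$, for
$\ell\in L$, be distinct characters of $\mathbb{Z}/D$, and put
$x_{k,\ell}=X_\ell$ for all $k$. These are diagonal unitaries that are
orthonormal for the normalized trace. For an operator $K$ from
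$T^{\otimes n}\otimes P$ to $T^{\otimes n}\otimes F$, let
\[
\kappa(K)=D^{-n}\,\tr_{T^{\otimes n}}
\bigl((X_\ast^{\otimes n}\otimes1)^\dagger K\bigr)
\]
be its coefficient along $X_\ast^{\otimes n}$.

\begin{definition}\rm
  A \define{run} is a word $v$ with labels in $\{0,\ldots,n\}$. We
  write $K_h(v)=K_h(v;X)$. The run is \define{basic} if every $B_t$ is
  one of the $B_\beta$. A \define{marking} for $h$ is a set $\tau$ of
  calls strictly above $h$, containing at most one call to each
  argument. We write $S(\tau)$ for the set of arguments called in
  $\tau$, and $v^\tau$ for the word obtained from $v$ by giving the
  marked calls the label $\ast$.
\end{definition}

The operator $a_h(v,\tau)$ in the next lemma should be read as the
part of the amplitude in which the side wires have passed through the
calls in $\tau$, and the other side wires have not yet been used. It
takes its values in an auxiliary space, not in the memory of $\Pi$.

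\begin{lemma}\label{lem-marked}
  There are finite-dimensional spaces
  $H_h=\bigoplus_{S\subseteq[n]}H_{h,S}$ and operators
  $a_h(v,\tau):P\to H_{h,S(\tau)}$, linear in each $B_t$ and
  independent of the labels of the marked calls, with the following
  properties.
  \begin{enumerate}
  \item At the root, $a_h(\emptyset,\emptyset)$ is an isometry.
  \item At a local node $h$, there are operators $\tilde E_g:H_h\to
    H_g$ for the children $g$. They preserve $S$ and satisfy
    $\sum_g\tilde E_g^\dagger\tilde E_g=1$ and $a_g(v,\tau)=\tilde
    E_g\,a_h(v,\tau)$.
  \item At a call $h$ to $k$ with child $g$, there are operators
    $U_{i\beta}$ and $V(B)$ from $H_h$ to $H_g$, for $0\leq i\leq n$
    and $B\in\Hom(I_k,O_k)$. The $U_{i\beta}$ preserve $S$. The $V(B)$
    send $H_{h,S}$ to $H_{g,S\cup\{k\}}$, and vanish on it if $k\in
    S$. They satisfy
    \begin{align*}
      a_g(v\cdot(i,B_\beta),\tau)&=U_{i\beta}\,a_h(v,\tau),\\
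      a_g(v\cdot(i,B),\tau\cup\{h\})&=V(B)\,a_h(v,\tau)
      \qquad(k\notin S(\tau)).
    \end{align*}
    The product $V(B')^\dagger V(B)$ is a linear function of
    $B'^\dagger B$. Writing $V_\beta=V(B_\beta)$, we have for each $i$
    \begin{equation}\label{eq-flow}
      \sum_\beta U_{i\beta}^\dagger U_{i\beta}
      +\sum_\beta V_\beta^\dagger V_\beta=1,\qquad
      \sum_\beta V_\beta^\dagger U_{i\beta}=0.
    \end{equation}
  \item At a leaf, $H_{h,S}=0$ for $S\neq[n]$, and
    $H_{h,[n]}\subseteq F$. If $S(\tau)=[n]$, then
    $a_h(v,\tau)=\kappa(K_h(v^\tau;X))$.
  \item For every $S$ and $j\in\{0,\ldots,n\}^S$, we have
    $\|\sum_\tau a_h(v,\tau)\|\leq\|K_h(v)\|$. The sum is over the
    markings with $S(\tau)=S$ in which the marked call to each $k\in
    S$ has label $j(k)$ in $v$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By the positivity in Lemma~\ref{lem-exp}, for each $h$ and $S$ there
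  are operators $\alpha_h(\pi,j)$, for $j\in L^S$, from $P$ into a
  common space spanned by their ranges, such that
  \[
  \alpha_h(\pi',j')^\dagger\,\alpha_h(\pi,j)=c^{\pi',\pi}_{j',j}(\bar X,X).
  \]
  By uniqueness of the coefficients they are linear in each $B_t$, so
  this space is finite-dimensional. Let $\ast_S$ be the constant index
  with value $\ast$ and domain $S$. Define
  \[
  a_h(v,\tau)=\alpha_h(v^\tau,\ast_{S(\tau)}),
  \]
  and let $H_{h,S}$ be the span of the ranges of those $a_h(v,\tau)$
  with $S(\tau)=S$.

  (1) At the root, $G_h=1$.

  (2) We have $G_h=\sum_gG_g$. Comparing coefficients shows that the
  assignment $a_h(v,\tau)\psi\mapsto(a_g(v,\tau)\psi)_g$ preserves
  inner products. So it extends to an isometry, whose components are
  the $\tilde E_g$.

  (3) Fix $i$, and let $\pi=v^\tau$ and $\pi'=v'^{\tau'}$. Abbreviate
  \[
  a=a_h(v,\tau),\quad
  a^0_\beta=a_g(v\cdot(i,B_\beta),\tau),\quad
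  a^1_\beta=a_g(v\cdot(i,B_\beta),\tau\cup\{h\}),
  \]
  the last only when $k\notin S(\tau)$. Let $b,b^0_\beta,b^1_\beta$ be
  the corresponding operators for $(v',\tau')$. By the definition of a
  call,
  \begin{equation}\label{eq-call}
    G_g^{\pi'\cdot(\circ,B'),\,\pi\cdot(\circ,B)}
    =K_h(\pi';\bar y)^\dagger
    \bigl(y_{k,\circ}x_{k,\circ}\otimes B'^\dagger B\otimes1\bigr)K_h(\pi;x).
  \end{equation}
  Substitute $x_{k,\circ}=X_i$ and $y_{k,\circ}=\bar X_i$, and sum over
  $B'=B=B_\beta$. The right side becomes $G_h^{\pi',\pi}$. In the
  expansion of the left side, the $k$th tensor factors become
  \[
  1,\qquad y_{k,\ell'}x_{k,\ell},\qquad \bar X_ix_{k,\ell},\qquad
  y_{k,\ell'}X_i\qquad(\ell,\ell'\neq\circ).
  \]
  The factor $1$ arises both from $k\notin S$ and from
  $j'(k)=j(k)=\circ$. These factors are distinct monomials in the
  variables $\bar X_ix_{k,\ell}$ and $y_{k,\ell'}X_i$, so we may still
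  compare coefficients. Afterwards we evaluate the remaining variables
  at $(\bar X,X)$.

  To identify the resulting values, we use Lemma~\ref{lem-rules} on
  each side. By rule (2), the word $\pi\cdot(\circ,B_\beta)$ with index
  $\ast_{S(\tau)}$ yields $a^0_\beta$. For $k\notin S(\tau)$, the same
  word with index $\ast_{S(\tau)}\cup\{k\mapsto\circ\}$ yields
  $a^1_\beta$: its coefficients do not depend on $x_{k,\circ}$ by rule
  (1), and rule (3) changes its last label to $\ast$. The $k$th
  factors $1$, $y_{k,\ast}x_{k,\ast}$ and $\bar X_ix_{k,\ast}$ now
  give, respectively,
  \[
  \begin{array}{rcl@{\qquad}l}
    \sum_\beta(b^{0\dagger}_\beta a^0_\beta+b^{1\dagger}_\beta a^1_\beta)
    &=&b^\dagger a&\mbox{if }k\notin S(\tau')=S(\tau),\\[1ex]
    \sum_\beta b^{0\dagger}_\beta a^0_\beta
    &=&b^\dagger a&\mbox{if }k\in S(\tau')=S(\tau),\\[1ex]
    \sum_\beta b^{1\dagger}_\beta a^0_\beta
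    &=&0&\mbox{if }k\notin S(\tau')\mbox{ and }S(\tau)=S(\tau')\cup\{k\}.
  \end{array}
  \]
  As in (2), the first two identities define isometries on the spaces
  $H_{h,S}$. Their components are $U_{i\beta}$ and $V_\beta$, and
  $V_\beta$ is independent of $i$ because $a^1_\beta$ is. This gives
  the first equation of~(\ref{eq-flow}), and the third identity gives
  the second. We extend $V$ linearly from the basis $B_\beta$.
  Finally, (\ref{eq-call}) is a linear function of $B'^\dagger B$.
  Hence so are its coefficients with $j'(k)=j(k)=\circ$, and so is
  $V(B')^\dagger V(B)$.

  (4) By~(\ref{eq-leaf}), only $S=[n]$ occurs in~(\ref{eq-exp}), and
  we may take $\alpha_h(\pi,j)=w^\pi_j(X)$. The claim follows from the
  orthonormality of the $X_\ell$.

  (5) Apply Lemma~\ref{lem-rules}(3) with $\ell'=\ast$, once for each
  $k\in S$. It shows that the sum in question is $\alpha_h(v,j)$.
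  Taking the trace of~(\ref{eq-exp}) at $(\bar X,X)$ and using
  orthonormality gives $\|K_h(v)\|^2=\sum_j\|\alpha_h(v,j)\|^2$, where
  $j$ ranges over all indices.\qed
\end{proof}

\section{Elimination of repeated calls}

\subsection{The one-call protocol}

For each probability distribution $p$ on $\{0,\ldots,n\}$, we
construct a protocol $\Pi_p$ with no side wires, which calls each
argument at most once. It walks down the tree of $\Pi$ and remembers a
marking $\tau$ classically. At the node $h$, its memory is
$H_{h,S(\tau)}$.

We first factor $V(B)$ through a call, by the usual realization
argument~\cite{cdp}. Fix a call $h$ to $k$ and a set $S$ with $k\notin
S$. On $H_{h,S}$, write $V(B')^\dagger V(B)=f(B'^\dagger B)$. The map
$f$ is CP, because its Choi matrix has the blocks
$V(\ket0\bra a)^\dagger V(\ket0\bra b)$. Take a minimal Stinespring
form $f(Z)=E^\dagger(Z\otimes1)E$, with $E:H_{h,S}\to I_k\otimes R$.
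The vectors $(B\otimes1)E\xi$ span $O_k\otimes R$, and they have the
same inner products as the vectors $V(B)\xi$. So there is an isometry
$J$ with
\[
V(B)=J(B\otimes1)E,\qquad\mbox{and}\qquad
E^\dagger E=\sum_\beta V_\beta^\dagger V_\beta .
\]

The protocol $\Pi_p$ starts by applying the isometry at the root. At a
local node of $\Pi$, it uses the operators $\tilde E_g$. At a call $h$
to $k$, it performs the measurement with operators
$\sqrt{p_i}\,U_{i\beta}$, together with $E$ if $k\notin S(\tau)$. This
is a measurement by~(\ref{eq-flow}). On outcome $(i,\beta)$, it moves
on without making a call. On outcome $E$, it calls argument $k$,
applies $J$, and adds $h$ to $\tau$. At a leaf, it outputs its memory.
Branches whose memory space is zero are omitted.

By Lemma~\ref{lem-marked}, the amplitudes of $\Pi_p$ at $h$ are
\begin{equation}\label{eq-amp}
  \Bigl(\prod_{t\notin\tau}p_{\ell_t}\Bigr)^{1/2}a_h(v,\tau),
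\end{equation}
where $v$ records the outcomes $(i,\beta)$ at the unmarked calls and
the operators supplied at the marked calls. Every branch that reaches
a leaf has called every argument exactly once. Let $W_{p,N}$ be the
multilinear operation on CP maps given by the branches that end at a
leaf of $\Pi$ of depth less than $N$.

\begin{lemma}[Partial correctness]\label{lem-partial}
  For all $p$ and $N$, and all tuples $\Phi$ of CP maps,
  $W_{p,N}(\Phi)\leq W(\Phi)$.
\end{lemma}

\begin{proof}
  After scaling, there are CP maps $\Phi'_k$ such that
  $\Phi_k+\Phi_k'$ is a channel. Write $\mathcal{X}_\ell$ for
  conjugation by $X_\ell$, and consider the channels
  \[
  \Lambda_k=(1-\eps)\sum_ip_i\,\mathcal{X}_i\otimes\Delta
  +\eps\,\mathcal{X}_\ast\otimes\Phi_k+\eps\,\mathcal{X}_0\otimes\Phi'_k .
  \]
  Apply $\kappa$ to all Kraus operators on both sides of
  $W^T(\Lambda)=\Pi(\Lambda)$. This is a well-defined operation on CP
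  maps, since it conjugates the Choi matrix by a fixed operator. The
  left side becomes $\eps^nW(\Phi)$. On the right, keep only the
  leaves of depth less than $N$, and only the terms in which one call
  to each argument uses the second summand of $\Lambda_k$ and all
  other calls use the first. By Lemma~\ref{lem-marked}(4)
  and~(\ref{eq-amp}), these terms add up to at least
  $\eps^n(1-\eps)^NW_{p,N}(\Phi)$. Divide by $\eps^n$ and let
  $\eps\to0$.\qed
\end{proof}

\subsection{Termination}

The protocol $\Pi_p$ need not terminate. To see why, let $n=1$, and
let $W^T$ simply apply its argument to the side wire. A protocol can
do this with two calls. It sends the input through one of them and a
fixed state through the other, according to a control qubit in the
state $\ket+$. It then swaps the registers back and measures the
control in the basis $\ket\pm$. The outcome $\ket-$ is impossible for
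a unitary argument. So on this outcome the protocol may safely loop
until further tests confirm that its argument is not unitary.

Marking one of the two calls destroys the interference, and $\Pi_p$
enters the loop. If $p$ is concentrated on one label, it never leaves.
It does leave if $p$ gives a small weight to a second label. In
general, we add one new label for each marked call, each much rarer
than the last.

Run $\Pi_p$ on the maximally mixed input, with all arguments equal to
$\Delta$. Let $s_m(p,N)$ be the probability that it reaches depth $N$
of $\Pi$ having made at most $m$ calls. This is non-increasing in $N$
and continuous in $p$.

\begin{lemma}[Termination]\label{lem-termination}
  For $0\leq m\leq n$ and $\delta>0$, there are a distribution $p$
  supported on $\{0,\ldots,m\}$ and a number $N$ such that
  $s_m(p,N)<\delta$.
\end{lemma}

\begin{proof}
  For a distribution $q$ and a run $v$, write
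  $q(v)=\prod_tq_{\ell_t}$. The original protocol $\Pi$ terminates on
  the arguments $\sum_iq_i\,\mathcal{X}_i\otimes\Delta$. Therefore
  \begin{equation}\label{eq-ast}
    \sum_{g\ \mathrm{of\ depth}\ N}\ \sum_{v\ \mathrm{basic}}
    q(v)\,\|K_g(v)\|^2\longrightarrow0\qquad(N\to\infty).
  \end{equation}
  We use induction on $m$. The case $m=0$ follows from~(\ref{eq-ast})
  and Lemma~\ref{lem-marked}(5) with $S=\emptyset$.

  Let $m\geq1$. Choose $p$, supported on $\{0,\ldots,m-1\}$, and $N$
  with $s_{m-1}(p,N)<\delta/3$. Let $q$ be $(1-\eps)p$ plus weight
  $\eps$ on the label $m$. Suppose that $\Pi_q$ reaches a depth
  $N'\geq N$ with at most $m$ calls. Then one of the following
  happens.
  \begin{enumerate}
  \item[(a)] At depth $N$ it had made at most $m-1$ calls.
  \item[(b)] Some unmarked call above depth $N$ had label $m$.
  \item[(c)] At depth $N$ it had made exactly $m$ calls, no unmarked
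    call had label $m$, and it makes no further call up to depth $N'$.
  \end{enumerate}
  For small $\eps$, each of (a) and (b) has probability less than
  $\delta/3$, by continuity. It suffices to bound the limit of the
  probability of (c), as $N'\to\infty$, by $C\eps$ with $C$
  independent of $\eps$.

  There are finitely many possibilities $(h,v,\tau)$ at depth $N$,
  with $v$ basic, and we treat them one at a time. The labels of
  marked calls do not matter, so we set them to $m$. Then the label
  $m$ occurs in $v$ exactly at $\tau$. We may assume that $q(v)>0$.
  Let $g$ range over the descendants of $h$ at depth $N'$, and $w$
  over the basic extensions of $v$ from $h$ to $g$. For a family of
  operators $b(g,w)$, put
  \[
  |b|^2=\sum_{g,w}q(w)\,\|b(g,w)\|^2 .
  \]
  For $\rho\subseteq\tau$ and $S'\subseteq[n]\setminus S(\rho)$, define
  \[
  b_{\rho,S'}(g,w)=\sum_\sigma a_g(vw,\rho\cup\sigma).
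  \]
  Here $\sigma$ ranges over the markings with $S(\sigma)=S'$ that
  consist of calls of $w$ with label $m$. By~(\ref{eq-amp}), the
  contribution of $(h,v,\tau)$ to (c) is at most
  $|b_{\tau,\emptyset}|^2$.

  We claim that
  \begin{equation}\label{eq-rare}
    |b_{\rho,S'}|^2\leq\eps^{|S'|}\,\|a_h(v,\rho)\|^2 .
  \end{equation}
  To see this, consider $b=\sum_{S'}\eps^{-|S'|/2}\,b_{\rho,S'}$. It
  is obtained from $a_h(v,\rho)$ by applying the operators $\tilde E$
  at local nodes, and at a call with data $(i,B_\beta)$ the operator
  \[
  Y_{i\beta}=U_{i\beta}\quad(i\neq m),\qquad
  Y_{m\beta}=U_{m\beta}+\eps^{-1/2}V_\beta .
  \]
  Since $q_m=\eps$, the two equations~(\ref{eq-flow}) give
  $\sum_{i,\beta}q_i\,Y_{i\beta}^\dagger Y_{i\beta}=1$. Hence
  $|b|\leq\|a_h(v,\rho)\|$. The summands of $b$ take values in
  orthogonal summands of $H_g$, and~(\ref{eq-rare}) follows.

  Now apply Lemma~\ref{lem-marked}(5) to the run $vw$, with
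  $S=S(\tau)$ and $j$ constantly $m$. Because the label $m$ occurs in
  $v$ only at $\tau$, the sum in that lemma is
  $\sum_{\rho\subseteq\tau}b_{\rho,S\setminus S(\rho)}(g,w)$. Its term
  for $\rho=\tau$ is $b_{\tau,\emptyset}(g,w)$. The triangle
  inequality and~(\ref{eq-rare}) give
  \[
  |b_{\tau,\emptyset}|\leq
  \Bigl(\sum_{g,w}q(w)\,\|K_g(vw)\|^2\Bigr)^{1/2}
  +\sqrt\eps\sum_{\rho\subsetneq\tau}\|a_h(v,\rho)\| .
  \]
  Since $q(v)>0$, the first term tends to $0$ as $N'\to\infty$,
  by~(\ref{eq-ast}). The sum in the second term does not depend on
  $\eps$. This is the required bound. Choosing first $\eps$ and then
  $N'$, we get $s_m(q,N')<\delta$.\qed
\end{proof}

\begin{proofof}{the Definability Theorem}
  Lemma~\ref{lem-term} shows that (1) implies (2), and (4) implies (1)
  by subtyping.

  Assume (3), and take a finite protocol for $W$ that calls each
  argument once. Carry the side wires along, and attach the $k$th one
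  to the call to argument $k$. Embed the memory spaces in registers of
  qubits. Each local node is then an allocation, a gate and some
  measurements, followed by nested conditionals. The branches of a
  conditional share their linear context, so the resulting term is
  typable with non-duplicable arguments. This proves (4).

  Finally assume (2), and let $\delta>0$. By
  Lemma~\ref{lem-termination} with $m=n$, there are $p$ and $N$ such
  that $\Pi_p$ reaches depth $N$ with probability less than $\delta$,
  on depolarizing arguments and the maximally mixed input. Cut $\Pi_p$
  at that depth. Complete each cut branch by calling the remaining
  arguments on fixed states and returning a fixed state. The result is
  a classically controlled supermap $W'$.

  Both $W'-W_{p,N}$ and $W-W_{p,N}$ are multilinear and send CP maps
  to CP maps. For the first this holds by construction, and for the
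  second by Lemma~\ref{lem-partial}. On $(\Delta,\ldots,\Delta)$, both
  yield CP maps whose output on the maximally mixed state has trace
  less than $\delta$. Every CP map lies below a multiple of $\Delta$,
  so both are $O(\delta)$ on any fixed tuple of CP maps. Hence $W'\to
  W$ as $\delta\to0$. The classically controlled supermaps form a
  closed set, so (3) holds.\qed
\end{proofof}

\section{The quantum switch}

Theorem~\ref{thm-main} applies to the switch with side wires. For the
switch itself, a direct argument shows that the side wires are not
needed. It uses the linear independence that characterizes extreme
channels~\cite{choi}.

\begin{theorem}\label{thm-switch}
  For $d\geq4$, no protocol computes the quantum switch in dimension
  $d$ on all pairs of channels with at most two Kraus operators. In
  particular, no term with recursion defines the switch of two-qubit
  channels.
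\end{theorem}

\begin{proof}
  Suppose that there is such a protocol. Given $d\times d$ matrices
  $X,Y$ of operator norm less than $1$, a unitary $V$, and
  $0<\delta\leq1$, consider the two channels with Kraus operators
  \[
  A_0=(1-X^\dagger X)^{1/2},\quad A_1=X;\qquad
  B_0=V(1-\delta^2Y^\dagger Y)^{1/2},\quad B_1=\delta Y .
  \]
  Let $s_1,\ldots,s_4$ be the operators $s(A_i,B_j)$.

  The sixteen products $s_a^\dagger s_b$ are independent for all
  $(X,Y)$ in some non-empty open set, all $V$ near $1$, and all small
  $\delta>0$. Indeed, independence is an open condition, and it is not
  affected by rescaling $B_1$ to $Y$. So it suffices to check it for
  one pair $(X,Y)$, with $B_0=1$ and $B_1=Y$. On
  $\mathbb{C}^2\otimes\mathbb{C}^2\subseteq\mathbb{C}^d$, take
  $X=\frac12\ket0\bra1\otimes1$ and $Y=1\otimes\frac12\ket0\bra1$,
  extended by zero. On this subspace and for control $\ket0$, the
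  sixteen products are the tensor products of two bases of the
  $2\times2$ matrices. From now on we work with such parameters.

  Let $K_h[X,Y]$ be the amplitude with $X$ at every call to the first
  argument and $Y$ at every call to the second. We show by induction
  on the depth of $h$ that $K_h[X,Y]^\dagger K_h[X,Y]$ is a scalar
  $\lambda$ for all $X,Y$. This is a polynomial identity in $X,Y$ and
  their conjugates, so it suffices to prove it on an open set. It
  holds at the root.

  Suppose that it holds at $h$. By symmetry, we may assume that $h$ is
  a local node or a call to the first argument. In the first case, let
  $K_e$ range over the amplitudes $K_g[X,Y]$ of the children. In the
  second, let it range over the two operators $(A_i\otimes1)K_h[X,Y]$,
  one of which is the amplitude of the child. In both cases $K_e$ does
  not depend on $V$ or $\delta$, and
  \[
  \sum_eK_e^\dagger K_e=\lambda1=\lambda\sum_as_a^\dagger s_a .
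  \]
  By Lemma~\ref{lem-cont}, $K_e^\dagger
  K_e=\sum_{a,b}\gamma^e_{ab}\,s_a^\dagger s_b$ for positive matrices
  $\gamma^e$. Independence gives $\sum_e\gamma^e=\lambda1$, so the
  $\gamma^e$ are bounded as $\delta\to0$. In the limit, $K_e^\dagger
  K_e$ is a combination of the products $s(A_i,V)^\dagger
  s(A_{i'},V)$. It therefore has the form
  \[
  \ket0\bra0\otimes Z+\ket1\bra1\otimes V^\dagger ZV .
  \]
  Neither block depends on $V$. So $Z$ commutes with all unitaries
  near $1$, and is a scalar. This completes the induction.

  At a leaf, Lemma~\ref{lem-cont} gives $K_h[X,Y]=\sum_a\mu_as_a$. By
  independence, the $4\times4$ matrix $(\bar\mu_a\mu_b)$ equals
  $\lambda1$. Its rank is at most $1$, so $\lambda=0$. Thus $K_h[X,Y]$
  vanishes on an open set, and hence identically. Taking $X=Y=1$, we
  see that the protocol never terminates on two identity channels, a
  contradiction.\qed
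\end{proof}

\section{Beyond supermaps}

One might hope for a description like Proposition~\ref{prop-cc} at
every type. This is impossible as soon as a program returns two
functions. Consider closed terms of type
\[
(\bit^m\loli\bit^m)\otimes(\bit^m\loli\bit^m).
\]
The \define{behavior} of such a term is the array of probabilities
$q(a,b\,|\,x,y)$ that its two components, applied to $x$ and $y$,
return $a$ and $b$. Let $\mathcal{D}_m$ be the set of behaviors of
those terms for which this experiment terminates almost surely for all
$x,y$.

\begin{proposition}\label{prop-undec}
  No algorithm, given $m$, a rational array $q$ and a rational
  $\eps>0$, computes the distance from $q$ to $\mathcal{D}_m$ to
  within $\eps$. This holds with or without recursion.
\end{proposition}

\begin{proof}
  A term evaluates to a countable mixture of states $[Q,\langle
  V,V'\rangle]$. By typing, $V$ and $V'$ refer to disjoint sets of
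  qubits. The evaluation of $Vx$ touches only the qubits of $V$ and
  fresh ones, and likewise for $V'y$. Each such state therefore has a
  behavior $\bra QE_{a|x}\otimes E'_{b|y}\ket Q$, with positive
  operators satisfying $\sum_aE_{a|x}\leq1$ and $\sum_bE'_{b|y}\leq1$.
  Because the experiment terminates, we can complete these families to
  measurements without changing the behavior. Conversely, every
  finite-dimensional quantum correlation is the behavior of a term
  without recursion, which prepares $Q$ and returns two closures. The
  set of these correlations is convex, so it has the same closure as
  $\mathcal{D}_m$.

  If the distance were computable, a search over a fine grid would
  approximate the supremum of any rational linear function on this
  set. But no algorithm distinguishes nonlocal games whose supremum
  winning probability over finite-dimensional quantum correlations is
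  $1$ from those where it is at most $1/2$~\cite{mip}.\qed
\end{proof}

\section{Conclusion and further work}

We have characterized the supermaps that the quantum lambda calculus
with recursion can define in the presence of side wires. They are the
causally separable ones, and each of them is already defined by a term
that uses every argument once. On noisy arguments, by contrast,
recursion makes every supermap definable. The obstruction therefore
lies entirely at the boundary of the set of channels. We have also
seen that the definable maps have no effective description covering
all types.

Several questions remain open. Theorem~\ref{thm-switch} does not cover
the switch of single-qubit channels without side wires. No finite
protocol defines it~\cite{cheng,li}, but we do not know whether a
recursive one does. We also do not know whether side wires of constant
size suffice in Theorem~\ref{thm-main}. Finally, a term of
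type~(\ref{eq-type}) may compute a non-linear function of its
arguments. A characterization of all such functions would be a full
quantum analogue of the theorem of Keane and O'Brien.

\end{document}
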